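\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Frequency gaps via a planar test function]{The frequency gaps in the thin obstacle problem via a planar test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franceschini and Savin proved that, in any dimension, the frequency $\lambda$ of a homogeneous solution to the thin obstacle problem cannot lie in an interval $(2k,2k+1)$. We obtain their theorem from one application of Green's identity with the explicit function $\re\,(x_n+ix_1)^\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of Franceschini and Savin \cite{FS1}, which excludes the intervals $(2k,2k+1)$ from the set of frequencies of the thin obstacle problem.

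A continuous function $u$ on $\R^n$, even in $x_n$, solves the thin obstacle problem if it is harmonic outside the contact set $\{x_n=0\}\cap\{u=0\}$ and
\begin{equation}\label{sign}
u\ge 0,\qquad u_n\le 0\qquad\text{on } \{x_n=0\}.
\end{equation}
Here and below, the subscript $n$ on a function stands for the $x_n$-derivative taken from the side $x_n>0$. Solutions are of class $C^1$ in the closed half-space $\{x_n\ge0\}$, by Caffarelli \cite{C}. This classical regularity, which is also used in \cite{FS1}, is all we need from the theory of the problem.

Blow-ups at free boundary points are nonzero homogeneous solutions, and their degree $\lambda$ is known as the frequency. In the plane the frequencies are the positive integers and the numbers $2k+\frac32$. In any dimension, the only ones below $2$ are $1$ and $\frac32$, by Athanasopoulos--Caffarelli--Salsa \cite{ACS}, and the integer ones are isolated, by Colombo--Spolaor--Velichkov \cite{CSV} and Savin--Yu \cite{SY}. Franceschini and Savin found frequencies in $\R^3$ that do not occur in the plane \cite{FS2}, and they proved the following restriction (\cite[Theorem 1]{FS1}, \cite[Theorem 2]{FS2}).

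\begin{thm}[Franceschini--Savin]\label{M}
Let $n\ge1$ and $\lambda>0$. If the thin obstacle problem in $\R^n$ has a nonzero $\lambda$-homogeneous solution, then
$$\lambda\notin(2k,2k+1)\qquad\text{for every integer } k\ge0.$$
\end{thm}

Carducci and R.~Colombo \cite{CC} extended this result to the fractional obstacle problem, and G.~Colombo \cite{Co} obtained the gap $(2,3)$ in the parabolic case.

The proofs in \cite{FS1,FS2} integrate $u$ by parts against the axially symmetric $\lambda$-homogeneous harmonic function $p_\lambda$ of the half-space, and compare the signs of the two boundary terms. Most of the work goes into finding the signs of $p_\lambda$ and of its normal derivative on $\{x_n=0\}$. In \cite{FS1} this is done by following the zeros and critical points of the solution of a Legendre-type ODE as $\lambda$ varies.

We keep their integration by parts and their comparison of signs. Our observation is that the test function need not be axially symmetric, and that for $\re\,(x_n+ix_1)^\lambda$ the boundary values can simply be read off. The ODE and its analysis are then no longer needed. Test functions of this form have been used before at integer frequencies, where they are polynomials: see Garofalo--Petrosyan \cite{GP} for even $\lambda$, and Fern\'andez-Real \cite[Section 2]{F}, following Figalli--Ros-Oton--Serra \cite{FRS}, for $\lambda=3$.

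\section{Proof of Theorem \ref{M}}

Suppose that $u\not\equiv0$ is a $\lambda$-homogeneous solution with $\lambda\in(2k,2k+1)$. Fix a point $a$ with $a_n>0$ and $u(a)\ne0$. Since $u(ta)=t^\lambda u(a)$ is $C^1$ up to $t=0$, we have $\lambda>1$. Also $n\ge2$, because harmonic functions of one variable are affine.

Using the principal branch of the power, set
$$q(x):=\re\,(x_n+ix_1)^\lambda,\qquad x_n\ge0.$$
This function is $\lambda$-homogeneous, harmonic in $\{x_n>0\}$, and $C^1$ up to the boundary because $\lambda>1$. On $\{x_n=0\}$ we have $x_n+ix_1=|x_1|e^{\pm i\pi/2}$, so that
\begin{equation}\label{q}
q=\cos(\tfrac{\lambda\pi}2)\,|x_1|^\lambda,\qquad
q_n=\lambda\re\,(ix_1)^{\lambda-1}=\lambda\sin(\tfrac{\lambda\pi}2)\,|x_1|^{\lambda-1}.
\end{equation}

Apply Green's identity to the harmonic functions $u$ and $q$ in the half-ball $B_1\cap\{x_n>0\}$. On the spherical part of the boundary, homogeneity gives $u\,\p_\nu q-q\,\p_\nu u=\lambda uq-\lambda qu=0$. Hence $uq_n-qu_n$ has zero integral over the flat part $B_1':=B_1\cap\{x_n=0\}$, which by \eqref{q} means
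\begin{equation}\label{id}
\lambda\sin(\tfrac{\lambda\pi}2)\int_{B_1'}|x_1|^{\lambda-1}\,u\;+\;\cos(\tfrac{\lambda\pi}2)\int_{B_1'}|x_1|^{\lambda}\,(-u_n)=0.
\end{equation}

Both integrands are nonnegative by \eqref{sign}. Since $\frac{\lambda\pi}2\in(k\pi,k\pi+\frac\pi2)$, the sine and the cosine are nonzero and have the same sign. Therefore both integrals vanish, and by continuity $u=0$ on $B_1'$. By odd reflection, $u$ extends from the half-ball to a harmonic function in $B_1$. Thus $u(ta)=t^\lambda u(a)$ is $C^\infty$ up to $t=0$, which is impossible because $\lambda$ is not an integer. \qed

\begin{rem}
The average of $q$ over the orthogonal maps that fix $e_n$ is harmonic, $\lambda$-homogeneous, axially symmetric and equal to $1$ at $e_n$, so it is the function $p_\lambda$ of \cite{FS1}. This is Laplace's classical integral representation (see \cite[(18.10.4)]{DLMF} for integer degrees). Averaging \eqref{q} therefore also recovers the signs found in \cite[Lemma 2]{FS1}.
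\end{rem}

\end{document}
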